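\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZG}{\mathbb{G}}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tn}{\tilde n}
\newcommand{\smin}{\sigma_{\min}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{On the Multiparameter Matrix Pencil Problem:\\ Optimal Bounds and a Solution without Rank Assumptions}
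\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $m\times n$ complex matrices $A_0,\ldots,A_r$, the multiparameter matrix pencil problem (MPP) asks for the nonzero $\lambda$ at which $\sum_i\lambda_iA_i$ has a nonzero null vector. For $r=2$, Gungah, Alsubaie and Jaimoukha reduced it to simultaneous one-parameter pencils of Kronecker determinants. When $m=n+1$ and a rank assumption holds, they reduced it further to commuting matrices. We establish the first reduction for all $r$, $m$ and $n$, and strengthen it to an inequality. If $k$ matrices lie at distance $\delta$ from the nearest $k$-tuple with a rank deficient nontrivial combination, then the smallest singular value of their Kronecker determinant is at least $\binom{n+k-2}{k-1}^{-1/2}\delta^k$. The proof uses an explicit left inverse, given by an integral over projective space. A lattice construction shows that the bound is optimal for every $k$ and $n$, up to a factor depending only on $k$. We then show that the rank assumption holds exactly when there are finitely many eigenvalues. In that case, for every $m$, at most $n$ deflation steps produce commuting matrices whose joint eigenvalues are the solutions. Without the assumption, all solutions are obtained from commuting linear pencils. An algorithm and two examples are included.
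\end{abstract}

\section{Notation}\label{sec:notation}
The transpose, conjugate transpose and pseudoinverse of $M$ are $M^T$, $M^*$ and $M^+$. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\smin(M)=\min_{\|x\|=1}\|Mx\|$. Standard basis vectors are denoted by $e_j$, and $\PP^r$ is complex projective space. A Kronecker power $x^{\otimes k}$ of a vector is called strongly decomposable. For a tuple $B=(B_1,\ldots,B_k)$ of $m\times n$ matrices we put
\[
B(\mu)=\sum_{j}\mu_jB_j,\qquad \|B\|=\max_{\|\mu\|=1}\|B(\mu)\|,\qquad
\delta(B)=\min_{\|\mu\|=1}\smin(B(\mu)).
\]
Its Kronecker commutator operator is
\[
\D(B)=\D(B_1,\ldots,B_k)=\sum_{\tau}\sgn(\tau)\,B_{\tau(1)}\otimes\cdots\otimes B_{\tau(k)},
\]
where $\tau$ runs over the permutations of $\{1,\ldots,k\}$. This expression is multilinear and alternating in $B_1,\ldots,B_k$, and we also apply it to vectors. Finally,
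\[
\kappa_{k,n}=\binom{n+k-2}{k-1}^{-1/2}\ge n^{-(k-1)/2}.
\]

\section{Introduction}
The multiparameter matrix pencil problem (MPP), also called the rectangular multiparameter eigenvalue problem, is
\begin{equation}\label{eq:mpp}
A(\lambda)x=\Big(\sum_{i=0}^r\lambda_iA_i\Big)x=0,\qquad 0\ne\lambda\in\CC^{r+1},\quad 0\ne x\in\CC^n,
\end{equation}
with $A_i\in\CC^{m\times n}$. For $m=n+r-1$, its solutions were counted in \cite{SS}. In \cite{Als} it was linked to $\cH_2$ optimal model reduction and compressed to one-parameter pencils of Kronecker determinants, under regularity assumptions. In \cite{HKP} these determinants were shown to yield commuting matrices when $m=n+r-1$ and $A_1,\ldots,A_r$ are generic. Block Macaulay and homotopy methods appear in \cite{VD,PV}, and backward errors and pseudospectra are studied in \cite{VDD}.

Our starting point is \cite{GAJ}, which treats $r=2$. There it is proved that \eqref{eq:mpp} is solvable exactly when three one-parameter pencils have a common solution, and that these lead to commuting matrices if $m=n+1$ and some combination of the Kronecker determinants is nonsingular. Several questions are left open in \cite{GAJ}: the equivalence for $r>2$ (Section~8), how to decide the rank assumption (Remark~7.3), commutativity when $m>n+1$ or the assumption fails (Remark~7.4), and the distance to the nearest solvable multiparameter pencil (Remark~3.2).

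Some related theories should be mentioned. Operator determinants for systems of square pencils are due to Atkinson \cite{Atk}; see \cite{KP} for singular systems. For $k$ matrices with $m=n+k-1$, the Kronecker determinant is a square matrix whose determinant is the hyperdeterminant of boundary format \cite{GKZ,DO}. Its nonsingularity criterion is therefore classical, and the purely qualitative statements of Sections~\ref{sec:mpp} and \ref{sec:deflation} can also be derived from \cite{Atk,GKZ} by generic projection. Such determinantal formulas are placed in a general setting in \cite{ESW}. These results do not estimate singular values. For the Sylvester operator, Varah and Demmel compared the smallest singular value with a pseudospectral distance (see \cite{GO}), and the contour integral of two resolvents gives a quadratic lower bound. Integral kernels built from a pseudoinverse and its $\bar\partial$ derivative are familiar from residue theory \cite{And}, and residue formulas for square multiparameter problems are given in \cite{GT}. Our left inverse belongs to this circle of ideas.

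The main result of this paper is that the Kronecker determinant $\G(B)$ of any $k$ matrices of size $m\times n$ satisfies
\begin{equation}\label{eq:main}
\kappa_{k,n}\,\delta(B)^k\ \le\ \smin(\G(B))\ \le\ \|B\|^{k-1}\delta(B),
\end{equation}
and that the lower bound is optimal up to a factor depending only on $k$. For $k=2$ it reads $\smin(\G(B))\ge\delta(B)^2/\sqrt n$. We know of no earlier bound of this kind for the MPP, even in that case. Section~\ref{sec:mpp} constructs the left inverse and proves the equivalence with one-parameter pencils for every $r$. Section~\ref{sec:deflation} proves \eqref{eq:main} and applies it to the deflated pencils. Section~\ref{sec:optimal} proves optimality. Section~\ref{sec:solution} reduces the MPP to commuting matrices for all $m$, first under the rank assumption and then without it. Section~\ref{sec:examples} contains an algorithm and examples, and Section~\ref{sec:conclusions} concludes.

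\section{The Multiparameter MPP}\label{sec:mpp}
We impose no condition on the sizes or ranks of the data.

\begin{problem}\label{prob}
Given $r\ge1$ and $A_0,\ldots,A_r\in\CC^{m\times n}$, find the set $\Sigma\subseteq\PP^r$ of eigenvalues $\lambda$ in \eqref{eq:mpp}, and the corresponding eigenvectors $x$.
\end{problem}

\begin{remark}\label{rem:distance}
For a unit vector $\lambda$, the number $\smin(A(\lambda))$ is the least value of $(\sum_i\|E_i\|_F^2)^{1/2}$ for which $\lambda$ is an eigenvalue of $(A_i+E_i)_i$; compare \cite{BEGM,VDD}. One inequality is Cauchy--Schwarz. For the other, take $E_i=-\bar\lambda_iA(\lambda)xx^*$ with $x$ a minimizing unit vector. Thus $\delta(A)$ is the distance to the nearest solvable pencil.
\end{remark}

We begin with a single Kronecker commutator operator. Below, $dV$ is Lebesgue measure on $\CC^q$.

\begin{lemma}\label{lem:inverse}
Let $k\ge2$, $q=k-1$, and let $B_1,\ldots,B_k\in\CC^{m\times n}$ have $\delta:=\delta(B)>0$. For $\zeta\in\CC^q$ define
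\[
W=B(\zeta_1,\ldots,\zeta_q,1),\quad S=(W^*W)^{1/2},\quad Q=WS^{-1},\quad C_j=(I-QQ^*)B_jS^{-1},
\]
and $D=\D(C_1,\ldots,C_q)$. Then the following hold.
\begin{enumerate}
\item If $N$ is an orthogonal projector that commutes with $S^{\otimes q}$ for all $\zeta$, then
\begin{equation}\label{eq:CS}
\pi^{-q}\int_{\CC^q}\|S^{-1}\|^k\,\|DN\|\,dV\le\delta^{-k}\Big(\frac{\tr N}{q!}\Big)^{1/2}.
\end{equation}
\item A left inverse of $\D(B)$ is
\begin{equation}\label{eq:L}
L=\pi^{-q}\int_{\CC^q}(S^{-1})^{\otimes k}\,(D^*\otimes Q^*)\,dV.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=W^+=S^{-1}Q^*$ and $\rho=1+\|\zeta\|^2$. Differentiating $X=(W^*W)^{-1}W^*$ gives
\[
X_j:=\partial X/\partial\bar\zeta_j=S^{-2}B_j^*(I-QQ^*)=S^{-1}C_j^*.
\]
In particular $X_jW=0$, while $XW=I$. We first show that
\begin{equation}\label{eq:T}
T:=\D(X_1,\ldots,X_q)\,\D(B_1,\ldots,B_q)\qquad\text{satisfies}\qquad\int_{\CC^q}T\,dV=\pi^qI.
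\end{equation}

The argument is that of Chern--Weil theory \cite{GH}. For a local holomorphic lift $\mu$ from $\PP^q$ to $\CC^k\setminus\{0\}$, consider the matrix of $(1,0)$-forms
\[
\theta=B(\mu)^+\,d\big(B(\mu)\big)-\big(\partial\log\|\mu\|^2\big)I_n .
\]
If $\mu$ is replaced by $g\mu$, with $g$ holomorphic and nowhere zero, both terms increase by $g^{-1}dg\,I_n$. Hence $\theta$ is globally defined and smooth on $\PP^q$. So is the $\bar\partial$-closed form $\omega=\bar\partial\partial\log\|\mu\|^2$. Let $\Theta=\omega I_n+\bar\partial\theta$. In the chart $\mu=(\zeta,1)$,
\[
\Theta=\sum_{i,j\le q}X_iB_j\,d\bar\zeta_i\wedge d\zeta_j,\qquad
\Theta^{\otimes q}=T\,\Omega,\qquad \omega^q=q!\,\rho^{-k}\,\Omega,
\]
where $\Omega=\bigwedge_{j}(d\bar\zeta_j\wedge d\zeta_j)$ is a constant multiple of $dV$, and entries are multiplied by the wedge product. Every entry of $\Theta^{\otimes q}-\omega^qI$ is $\bar\partial$ of a smooth $(q,q-1)$-form on $\PP^q$. On such forms $\bar\partial=d$, so the integral of each entry is zero by Stokes' theorem. Since
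\begin{equation}\label{eq:vol}
\int_{\CC^q}\rho^{-k}\,dV=\frac{\pi^q}{q!},
\end{equation}
we obtain \eqref{eq:T}.

For Part 1, note that $C_i^*C_j=SX_iB_jS^{-1}$, so that $D^*D=S^{\otimes q}\,T\,(S^{-1})^{\otimes q}$. Therefore $\|DN\|_F^2=\tr(ND^*D)=\tr(NT)$, and by \eqref{eq:T} this has integral $\pi^q\tr N$. Also $\|S^{-1}\|\le\delta^{-1}\rho^{-1/2}$. Now \eqref{eq:CS} follows from $\|DN\|\le\|DN\|_F$, the Cauchy--Schwarz inequality and \eqref{eq:vol}.

For Part 2, the integral converges by Part 1 with $N=I$. Its integrand is $\D(X_1,\ldots,X_q)\otimes X$. As $\D$ is alternating, $\D(B)=\D(B_1,\ldots,B_q,W)$. The terms of this sum with $W$ in one of the first $q$ positions are annihilated by the integrand, because $X_jW=0$. The remaining terms add up to $\D(B_1,\ldots,B_q)\otimes W$. Thus $L\D(B)=\pi^{-q}\int T\otimes I_n\,dV=I$.
\end{proof}

\begin{theorem}\label{thm:Delta}
For all $B_1,\ldots,B_k\in\CC^{m\times n}$,
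\begin{equation}\label{eq:Delta}
\smin(\D(B))\ge\sqrt{(k-1)!}\;n^{-(k-1)/2}\,\delta(B)^k.
\end{equation}
Consequently $\D(B)$ has a nonzero null vector if and only if $B(\mu)x=0$ for some $\mu\ne0$ and $x\ne0$. In that case $x^{\otimes k}$ is a null vector of $\D(B)$.
\end{theorem}

\begin{proof}
The inequality is trivial if $k=1$ or $\delta(B)=0$. Otherwise $\|Q\|=1$, and \eqref{eq:CS} with $N=I$ gives $\|L\|\le\delta(B)^{-k}(n^q/q!)^{1/2}$. This proves \eqref{eq:Delta}, and hence the ``only if'' statement. If $B(\mu)x=0$, the vectors $B_jx$ are linearly dependent, so $\D(B)x^{\otimes k}=\D(B_1x,\ldots,B_kx)=0$.
\end{proof}

We now return to Problem~\ref{prob}. For $0\le i\le r$ and $\alpha\in\CC^{r+1}$, let
\[
\D_i=(-1)^i\D(A_0,\ldots,A_{i-1},A_{i+1},\ldots,A_r),\qquad \D^\alpha=\sum_i\alpha_i\D_i .
\]
Suppose $\|\alpha\|=1$, and let $w_1,\ldots,w_r$ be an orthonormal basis of the hyperplane $\alpha^T\lambda=0$. Then
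\begin{equation}\label{eq:restrict}
\D(A(w_1),\ldots,A(w_r))=c\,\D^\alpha,\qquad |c|=1.
\end{equation}
Indeed, by multilinearity the left side is $\D^\beta$, where $\beta$ lists the signed maximal minors of $[w_1\ \cdots\ w_r]$. This vector satisfies $\beta^Tw_j=0$ for all $j$, and $\|\beta\|=1$ by the Cauchy--Binet formula.

\begin{theorem}\label{thm:inflated}
For $\alpha\ne0$, the matrix $\D^\alpha$ loses column rank if and only if $\alpha^T\lambda=0$ for some $\lambda\in\Sigma$. Problem~\ref{prob} is solvable if and only if the one-parameter MPPs
\begin{equation}\label{eq:inflated}
(\lambda_i\D_j-\lambda_j\D_i)z=0,\qquad 0\le i<j\le r,
\end{equation}
have a common solution with $\lambda\ne0$ and $0\ne z\in\CC^{n^r}$. Each solution $(\lambda,x)$ of \eqref{eq:mpp} gives the solution $(\lambda,x^{\otimes r})$ of \eqref{eq:inflated}.
\end{theorem}

\begin{proof}
By \eqref{eq:restrict} and Theorem~\ref{thm:Delta}, the first statement holds, and $A(\lambda)x=0$ implies $\D^\alpha x^{\otimes r}=0$ whenever $\alpha^T\lambda=0$. The matrices in \eqref{eq:inflated} are the $\D^\alpha$ with $\alpha=\lambda_ie_j-\lambda_je_i$. These vectors satisfy $\alpha^T\lambda=0$, and at least one of them is nonzero. The other statements follow.
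\end{proof}

No decomposability is required of $z$ in \eqref{eq:inflated}. This is the extension asked for in \cite[Section~8]{GAJ}.

\section{Deflation Scheme for the Multiparameter MPP}\label{sec:deflation}
We use the compression of \cite{Als,GAJ}, in orthonormal bases. Let $\K_\tau$ permute the factors of a $k$-fold tensor according to $\tau$. The orthogonal projectors onto the symmetric and the skew-symmetric tensors are
\[
\cH_k=\frac1{k!}\sum_\tau\K_\tau,\qquad \F_k=\frac1{k!}\sum_\tau\sgn(\tau)\K_\tau .
\]
Let the rows of $\V$ be a real orthonormal basis of the symmetric tensors in $(\CC^n)^{\otimes k}$. Let the rows of $\U$ be the orthonormal vectors $(k!)^{-1/2}\D(e_{i_1},\ldots,e_{i_k})^T$ with $1\le i_1<\cdots<i_k\le m$. The \emph{Kronecker determinant} of $B_1,\ldots,B_k$ is
\[
\G(B)=(k!)^{-1/2}\,\U\,\D(B)\,\V^T,\qquad\text{of size}\quad\binom mk\times\binom{n+k-1}{k}.
\]
For $k=2$ this is the matrix of \cite{GAJ} divided by $\sqrt2$.

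\begin{lemma}\label{lem:basic}
The following properties hold.
\begin{enumerate}
\item $\D(B)\cH_k=\F_k\D(B)$, and $\|\D(B)\V^Ty\|=\sqrt{k!}\,\|\G(B)y\|$ for all $y$.
\item If $z$ is symmetric, then $\D(B)z=k!\,\F_k(B_1\otimes\cdots\otimes B_k)z$.
\item $\G(B)\V x^{\otimes k}$ is the vector of $k\times k$ minors of $[B_1x\ \cdots\ B_kx]$.
\item $\G(PB_1,\ldots,PB_k)=P^{(k)}\G(B)$, where $P^{(k)}$ is the matrix of $k\times k$ minors of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Moving $\K_\tau$ past a Kronecker product permutes its factors. This gives Part 2 and $\K_\tau\D(B)=\sgn(\tau)\D(B)\K_\tau$, from which Part 1 follows. Part 3 is the expansion of $\D(B_1x,\ldots,B_kx)$ in the rows of $\U$. Part 4 follows from Part 3 and the Cauchy--Binet formula, since the tensors $x^{\otimes k}$ span the symmetric tensors.
\end{proof}

\begin{theorem}\label{thm:main}
For all $k,m,n\ge1$ and $B_1,\ldots,B_k\in\CC^{m\times n}$,
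\[
\kappa_{k,n}\,\delta(B)^k\le\smin(\G(B))\le\|B\|^{k-1}\delta(B).
\]
In particular, $\G(B)$ has full column rank if and only if $\delta(B)>0$, and this holds if and only if $\D(B)$ has full column rank.
\end{theorem}

\begin{proof}
Let $\mu$ and $x$ be unit vectors. A unitary change of the parameters multiplies $\G(B)$ by a number of modulus one, so we may take $\mu=e_1$. Part 3 of Lemma~\ref{lem:basic} and Hadamard's inequality then give
\begin{equation}\label{eq:hadamard}
\|\G(B)\V x^{\otimes k}\|\le\|B\|^{k-1}\|B(\mu)x\|.
\end{equation}
This proves the upper bound.

For the lower bound we may assume $k\ge2$ and $\delta(B)>0$, and we use the notation of Lemma~\ref{lem:inverse}. Let $z\in(\CC^n)^{\otimes k}$ be symmetric, and put
\[
v=(D\otimes Q)z=(D\cH_q\otimes Q)z.
\]
Since $D\cH_q=\F_qD$, the tensor $v$ is skew-symmetric in its first $q$ factors. Hence
\[
\F_kv=\frac1k\Big(v-\sum_{l=1}^q\K_{(l\,k)}v\Big).
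\]
The last factor of $v$ lies in the range of $Q$, and the others lie in its orthogonal complement. So the $k$ terms are mutually orthogonal, and $\|\F_kv\|=k^{-1/2}\|v\|$. It follows that
\[
\|\F_k(D\otimes Q)\cH_k\|\le k^{-1/2}\|D\cH_q\|.
\]
The matrix $(S^{-1})^{\otimes k}$ commutes with $\cH_k$. Take adjoints, and apply \eqref{eq:L} and \eqref{eq:CS} with $N=\cH_q$. As $\tr\cH_q=\binom{n+q-1}{q}=\kappa_{k,n}^{-2}$, we get
\[
\|\cH_kL\F_k\|\le\frac{1}{\sqrt{k!}\;\kappa_{k,n}\,\delta(B)^k}.
\]
For $z=\V^Ty$ we have $z=\cH_kL\D(B)z=\cH_kL\F_k\,\D(B)z$. By Part 1 of Lemma~\ref{lem:basic}, this yields $\|y\|\le\kappa_{k,n}^{-1}\delta(B)^{-k}\|\G(B)y\|$. The last statement follows from the two bounds and Theorem~\ref{thm:Delta}.
\end{proof}

Let $\G_i$ and $\G^\alpha$ be obtained from $\D_i$ and $\D^\alpha$ by the same compression, with $k=r$. They have $\tn=\binom{n+r-1}{r}$ columns. The deflated form of \eqref{eq:inflated} is
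\begin{equation}\label{eq:deflated}
(\lambda_i\G_j-\lambda_j\G_i)y=0,\qquad 0\le i<j\le r,\qquad\lambda\ne0,\quad0\ne y\in\CC^{\tn}.
\end{equation}

\begin{theorem}\label{thm:deflated}
Let $A_0,\ldots,A_r\in\CC^{m\times n}$.
\begin{enumerate}
\item For $\|\alpha\|=1$, let $\delta_\alpha$ be the minimum of $\smin(A(\lambda))$ over unit vectors $\lambda$ with $\alpha^T\lambda=0$. Then
\[
\kappa_{r,n}\,\delta_\alpha^r\le\smin(\G^\alpha)\le\|A\|^{r-1}\delta_\alpha .
\]
\item The least residual in \eqref{eq:deflated} satisfies
\[
\kappa_{r,n}\,\delta(A)^r\le\min_{\|\lambda\|=\|y\|=1}\Big(\frac1r\sum_{i<j}\|(\lambda_i\G_j-\lambda_j\G_i)y\|^2\Big)^{1/2}\le\|A\|^{r-1}\delta(A).
\]
In particular, \eqref{eq:deflated} is solvable if and only if Problem~\ref{prob} is.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 is Theorem~\ref{thm:main} combined with \eqref{eq:restrict}. For Part 2, fix a unit vector $\lambda$ and an orthonormal basis $\alpha_1,\ldots,\alpha_r$ of $\{\alpha:\alpha^T\lambda=0\}$. Lagrange's identity, applied to each coordinate, gives
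\[
\sum_{i<j}\|(\lambda_i\G_j-\lambda_j\G_i)y\|^2=\sum_{l=1}^r\|\G^{\alpha_l}y\|^2 .
\]
The lower bound follows from Part 1, because $\delta_\alpha\ge\delta(A)$. For the upper bound, choose unit vectors with $\|A(\lambda)x\|=\delta(A)$, put $y=\V x^{\otimes r}$, and apply \eqref{eq:hadamard} on each of the $r$ hyperplanes.
\end{proof}

\begin{remark}
Part 1 is a backward error bound. Suppose that a computation returns $t\in\CC$ and a unit vector $y$ with $\|(\G_j-t\G_0)y\|\le\varepsilon\sqrt{1+|t|^2}$, for some $j\ge1$. By Remark~\ref{rem:distance}, a pencil within distance $(\varepsilon/\kappa_{r,n})^{1/r}$ of $A$ has an exact eigenvalue with $\lambda_j=t\lambda_0$. For $r=2$ this distance is $n^{1/4}\sqrt\varepsilon$.
\end{remark}

\section{Optimality of the Bounds}\label{sec:optimal}
For $n=1$, the pencil $B(\mu)=\operatorname{diag}(\varepsilon,1,\ldots,1)\mu$ with $0<\varepsilon\le1$ attains the upper bound in Theorem~\ref{thm:main}, and for $\varepsilon=1$ it attains the lower bound too. One might hope that the lower bound holds with a constant independent of $n$. In this section we show that it does not, and that the stated dependence on $n$ is the true one. Throughout, $k\ge2$ and $q=k-1$. The letters $c$ and $C$ denote positive constants that depend only on $k$ and may change from line to line.

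Let $h=1/(8k)$ and $\ZG=\mathbb Z+\mathrm i\mathbb Z$. For an integer $M\ge1$, let $\ZG_M$ be the set of $s\in\ZG$ with $|\operatorname{Re}s|\le M$ and $|\operatorname{Im}s|\le M$. Put $\Lambda=\ZG_M+\{-h,0,h\}$, and define weights on $\Lambda$ by $b(s\pm h)=1$ and $b(s)=-2$ for $s\in\ZG_M$. Let
\[
f_M(\zeta)=\sum_{t\in\Lambda}\frac{b(t)}{\zeta-t},\qquad
g_M(w)=\sum_{t\in\Lambda^k}\frac{b(t_1)\cdots b(t_k)}{w-t_1-\cdots-t_k}.
\]

\begin{lemma}\label{lem:lattice}
These functions have the following properties.
\begin{enumerate}
\item $|f_M(\zeta)|\le C$ if $\dist(\zeta,\ZG)\ge2h$, and $|f_M(\zeta)|\le CM^2|\zeta|^{-3}$ if $|\zeta|\ge3M$.
\item There is a $w$, depending only on $k$, such that $\dist(w,\ZG)>1/4$ and $|g_M(w)|\ge cM^{2q}$ for all large $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f_M(\zeta)=\sum_{s\in\ZG_M}\psi(\zeta-s)$ with $\psi(\zeta)=2h^2/(\zeta(\zeta^2-h^2))$. Also $|\psi(\zeta)|\le C|\zeta|^{-3}$ for $|\zeta|\ge2h$. The first estimate follows by summing over the lattice. The second follows because there are at most $9M^2$ terms, and $|\zeta-s|\ge|\zeta|/2$ in each.

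For Part 2, let $N_M(s)$ count the ways of writing $s\in\ZG$ as an ordered sum of $k$ elements of $\ZG_M$. Then $g_M(w)=\sum_sN_M(s)\Psi(w-s)$, where
\[
\Psi(\zeta)=\sum_{j=-k}^k\binom{2k}{k+j}\frac{(-1)^{k+j}}{\zeta-jh}=\frac{(2k)!\,h^{2k}}{\prod_{j=-k}^k(\zeta-jh)} .
\]
The series $\Phi(\zeta)=\sum_{s\in\ZG}\Psi(\zeta-s)$ converges absolutely away from the poles, and defines a meromorphic function. Since $kh=1/8$, only one term has a pole at $0$, so $\Phi$ is not identically zero. Fix $w$ with $\dist(w,\ZG)>1/4$ and $\Phi(w)\ne0$.

The first $q$ summands determine the last, so $N_M(s)\le(2M+1)^{2q}$. Choosing them in $\ZG_{\lfloor M/q\rfloor}$ shows that $N_M(0)\ge(M/q)^{2q}$. For fixed $s$, the symmetric difference of $\ZG_M$ and $s+\ZG_M$ has $O(M)$ elements, so $N_M(s)-N_M(0)=O(M^{2q-1})$. Hence $N_M(s)/N_M(0)$ is uniformly bounded and tends to $1$ for each $s$. By dominated convergence, $g_M(w)/N_M(0)\to\Phi(w)$.
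\end{proof}

\begin{theorem}\label{thm:optimal}
For every $k\ge2$ there is a constant $C_k$ with the following property. For every $n$ there are $m$ and $B_1,\ldots,B_k\in\CC^{m\times n}$ such that $\delta(B)>0$ and
\[
(k!)^{-1/2}\smin(\D(B))\le\smin(\G(B))\le C_k\,n^{-(k-1)/2}\,\delta(B)^k.
\]
For $n\ge2$ they can be chosen with $\|B\|=1$ and with $\delta(B)$ arbitrarily small. Thus neither the power of $\delta(B)$ nor the power of $n$ can be improved in the lower bounds of Theorems~\ref{thm:Delta} and \ref{thm:main}.
\end{theorem}

\begin{proof}
The first inequality is Part 1 of Lemma~\ref{lem:basic}. For the second, take $M$ large and $w$ as in Lemma~\ref{lem:lattice}.

\emph{Step 1: a diagonal pencil.} For $t\in\Lambda$ define the linear forms
\[
\ell_{j,t}(\mu)=M\mu_j-t\mu_k\quad(1\le j\le q),\qquad
\ell_{k,t}(\mu)=(w-t)\mu_k-M(\mu_1+\cdots+\mu_q).
\]
The coefficient matrix of $\ell_{1,t_1},\ldots,\ell_{k,t_k}$ has determinant $M^q(w-t_1-\cdots-t_k)$, which is nonzero.

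Let $\mathcal W$ have the orthonormal basis $e_{j,t}$, with $1\le j\le k$ and $t\in\Lambda$, and define $\tilde B(\mu)e_{j,t}=\ell_{j,t}(\mu)e_{j,t}$. Let $\mathcal X$ consist of those $x\in\mathcal W$ for which $\sum_tx_{j,t}$ is the same for all $j$, and denote this common value by $\xi(x)$. Then
\[
n_M:=\dim\mathcal X=3k(2M+1)^2-q.
\]
Put $b_j=\sum_tb(t)e_{j,t}$. For $t\in\Lambda^k$, the vector $x_t=\sum_je_{j,t_j}$ lies in $\mathcal X$ and has $\xi(x_t)=1$. Moreover
\[
\D(\tilde B)x_t^{\otimes k}=M^q(w-t_1-\cdots-t_k)\,\D(e_{1,t_1},\ldots,e_{k,t_k}).
\]
So the symmetric tensor
\[
z=\sum_{t\in\Lambda^k}\frac{b(t_1)\cdots b(t_k)}{M^q(w-t_1-\cdots-t_k)}\,x_t^{\otimes k}\in\mathcal X^{\otimes k}
\]
satisfies
\begin{equation}\label{eq:z}
\D(\tilde B)z=\D(b_1,\ldots,b_k),\qquad|\xi^{\otimes k}(z)|=M^{-q}|g_M(w)|\ge cM^q .
\end{equation}

\emph{Step 2: one block is always well behaved.} We claim that for every unit vector $\mu$ there is an index $j$ with
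\begin{equation}\label{eq:block}
\min_{t\in\Lambda}|\ell_{j,t}(\mu)|\ge c,\qquad\Big|\sum_{t\in\Lambda}\frac{b(t)}{\ell_{j,t}(\mu)}\Big|\le C.
\end{equation}
If $\mu_k\ne0$, put $\zeta_j=M\mu_j/\mu_k$ for $j\le q$, and $\zeta_k=w-\zeta_1-\cdots-\zeta_q$. Then $\ell_{j,t}(\mu)=\mu_k(\zeta_j-t)$ for every $j$, and the sum in \eqref{eq:block} is $f_M(\zeta_j)/\mu_k$.

Suppose first that $|\mu_j|\le3|\mu_k|$ for all $j$, so that $|\mu_k|\ge c$. The $\zeta_j$ add up to $w$, and $\dist(w,\ZG)>1/4=2kh$. Hence some $\zeta_j$ has distance at least $2h$ from $\ZG$, and \eqref{eq:block} follows from Lemma~\ref{lem:lattice}.

Otherwise, choose $j\le q$ with $|\mu_j|$ maximal. Then $|\mu_j|>3|\mu_k|$ and $|\mu_j|\ge k^{-1/2}$. Since $|t|\le2M$, we have $|\ell_{j,t}(\mu)|\ge M|\mu_j|/3$. If $\mu_k=0$, the sum in \eqref{eq:block} vanishes because $\sum_tb(t)=0$. If $\mu_k\ne0$, then $|\zeta_j|>3M$, and Lemma~\ref{lem:lattice} bounds the sum by $C|\mu_k|^2/(M|\mu_j|^3)\le C$. This proves the claim.

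\emph{Step 3: scaling the rows.} The vectors $b_1,\ldots,b_k$ are orthogonal. Define $R$ on $\mathcal W$ by $Rb_j=b_j/\|b_j\|$, and by $R=|\Lambda|^{1/2}I$ on the orthogonal complement of the $b_j$. Given a unit vector $\mu$, take $j$ as in \eqref{eq:block}, and consider the functional $u(v)=\sum_tv_{j,t}/\ell_{j,t}(\mu)$. It satisfies $\|u\|\le C|\Lambda|^{1/2}$, and $|u(b_i)|\le C$ for all $i$. Hence $\|uR^{-1}\|\le C$. Since $u(\tilde B(\mu)x)=\xi(x)$ on $\mathcal X$, we obtain
\begin{equation}\label{eq:xi}
|\xi(x)|\le C\,\|R\tilde B(\mu)x\|\qquad(x\in\mathcal X,\ \|\mu\|=1).
\end{equation}

\emph{Step 4: scaling the columns.} For $\eta>0$, give $\mathcal X$ the Hilbert norm $\|x\|_\eta^2=|\xi(x)|^2+\eta^2\|x\|^2$, and define
\[
B(\mu)x=\begin{bmatrix}R\tilde B(\mu)x\\ \eta\,\mu\otimes x\end{bmatrix}.
\]
The target space has its Euclidean norm. We represent $B$ by matrices, using a basis of $\mathcal X$ that is orthonormal for $\|\cdot\|_\eta$. By \eqref{eq:xi}, $\delta(B)\ge c$ for every $\eta$. The functional $\xi$ has norm at most one, so \eqref{eq:z} shows that $z$ has norm at least $cM^q$ in $(\mathcal X,\|\cdot\|_\eta)^{\otimes k}$. As $\eta\to0$,
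\[
\|\D(B)z\|\longrightarrow\|\D(Rb_1,\ldots,Rb_k)\|=\sqrt{k!}\,.
\]
For small $\eta$, Part 1 of Lemma~\ref{lem:basic} therefore gives $\smin(\G(B))\le CM^{-q}\le Cn_M^{-q/2}$. This proves the assertion for $n=n_M$.

\emph{Step 5: all $n$, and normalization.} The pencil $J(\mu)x=\mu\otimes x$, with any number of columns, has $\|J\|=\delta(J)=1$. Taking the direct sum of $B$ with $J$ replaces $\delta(B)$ by $\min(\delta(B),1)$, and does not increase $\smin(\G(B))$. Applied to the largest $n_M\le n$, this covers all large $n$. For the finitely many other $n$, use $J$ itself and enlarge $C_k$. Finally, multiply an example with $n-1$ columns by a small $\varepsilon>0$, and add a block $J$ with one column. The result has norm one, its $\delta$ is multiplied by $\varepsilon$, and the bound on $\smin(\G)$ is multiplied by $\varepsilon^k$.
\end{proof}

\section{The Solution of the Multiparameter MPP for All $m$ and $n$}\label{sec:solution}
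We use two standard facts \cite{Har}. A nonempty algebraic set of dimension $d$ in $\PP^N$ meets every linear subspace of dimension at least $N-d$, and misses a generic linear subspace of any smaller dimension. The image of a projective variety under a regular map is an algebraic set of no larger dimension. Note that $\Sigma$ is algebraic, being defined by the $n\times n$ minors of $A(\lambda)$. We set $\dim\emptyset=-1$.

\begin{lemma}\label{lem:rank}
Let $1\le k\le r$. There are $k$ linear combinations of $A_0,\ldots,A_r$ whose Kronecker determinant has full column rank if and only if $\dim\Sigma\le r-k$. In that case generic combinations have this property. In particular, some $\G^\alpha$ has full column rank if and only if $\Sigma$ is finite. Also, $\Sigma\neq\emptyset$ whenever $m\le n+r-1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main}, $\G(A(w_1),\ldots,A(w_k))$ has full column rank exactly when the $w_j$ are independent and span a $\PP^{k-1}$ that misses $\Sigma$. Now apply the first fact above, and use \eqref{eq:restrict} when $k=r$. If $m\le n+r-1$, then $\G(A_0,\ldots,A_r)$ has more columns than rows, so $\delta(A)=0$.
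\end{proof}

Suppose for now that $\Sigma$ is finite. After a linear change of parameters, the hyperplane $\lambda_0=0$ misses $\Sigma$, so $\G_0$ has full column rank. Counting rows and columns gives $m\ge n+r-1$. Write $B=(A_1,\ldots,A_r)$.

The points $B(\mu)x$, with $\mu\ne0$ and $x\ne0$, form an algebraic set of dimension at most $n+r-2$ in $\PP^{m-1}$. This set misses the kernel of a generic $P\in\CC^{(n+r-1)\times m}$. For such $P$ we have $\delta(PB)>0$, so the square matrix $P^{(r)}\G_0=\G(PB)$ is nonsingular. We call $P$ \emph{admissible} if $P^{(r)}\G_0$ is nonsingular. Random row projections were used for the MPP in \cite{HKP}. Put
\[
\cL_i=(A_i\otimes I_{n^{r-1}})\V^T,\qquad i=0,\ldots,r.
\]
The dimension count in the next proof extends that of \cite[Theorem~6.1]{GAJ}, which goes back to \cite{Atk}.

\begin{lemma}\label{lem:cramer}
Let $\G_0$ have full column rank. For $y_0,\ldots,y_r\in\CC^{\tn}$, the following are equivalent:
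\[
\text{\rm(i)}\ \sum_i\cL_iy_i=0;\qquad
\text{\rm(ii)}\ \G_iy_j=\G_jy_i\ \text{for all }i,j;\qquad
\text{\rm(iii)}\ \G_0y_j=\G_jy_0\ \text{for all }j.
\]
\end{lemma}

\begin{proof}
Assume (i), and fix $i<j$. Let $A'_2,\ldots,A'_r$ be the matrices other than $A_i$ and $A_j$, in their original order. Multiply (i) by $r!\,\F_r(I\otimes A'_2\otimes\cdots\otimes A'_r)$. By Part 2 of Lemma~\ref{lem:basic}, this gives $\sum_l\D(A_l,A'_2,\ldots,A'_r)\V^Ty_l=0$. Only the terms $l=i$ and $l=j$ survive, and their sum is $(-1)^{i+j}(\D_j\V^Ty_i-\D_i\V^Ty_j)$. This proves (ii), which contains (iii).

To show that (iii) implies (i), first let $m=n+r-1$. The vector $\sum_i\cL_iy_i$ is symmetric in its last $r-1$ factors. It therefore lies in a space of dimension $m\binom{n+r-2}{r-1}=r\tn$, so the solutions of (i) form a space of dimension at least $\tn$. This space is contained in the solution space of (iii). The latter has dimension at most $\tn$, since $y_0$ determines the other $y_j$. Hence the two spaces coincide.

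For general $m$, condition (iii) for $A$ implies (iii) for $PA$, by Part 4 of Lemma~\ref{lem:basic}. So $(P\otimes I)\sum_i\cL_iy_i=0$ for every admissible $P$. Admissible matrices are dense, and (i) follows.
\end{proof}

Fix an admissible $P$, and define
\begin{equation}\label{eq:G}
G_j=(P^{(r)}\G_0)^{-1}P^{(r)}\G_j,\qquad E=\sum_{j=0}^r\cL_jG_j,
\end{equation}
so that $G_0=I$. In analogy with the Wong sequences of a single pencil \cite{Won}, let
\begin{equation}\label{eq:Y}
\Y_0=\CC^{\tn},\qquad\Y_{p+1}=\{y:\ \G_jy\in\G_0\Y_p\ \text{ for } j=0,\ldots,r\}.
\end{equation}

\begin{theorem}\label{thm:commute}
Let $\G_0$ have full column rank. Then the following hold.
\begin{enumerate}
\item The matrices $G_1,\ldots,G_r$ commute.
\item $\Y_p=\Y_n=:\Y$ for all $p\ge n$. The space $\Y$ is invariant under every $G_j$, and $\G_j=\G_0G_j$ on $\Y$. Thus the restrictions of the $\G_0^+\G_j$ to $\Y$ commute. If $m=n+r-1$, then $\Y=\CC^{\tn}$.
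\item For $\lambda=(1,\lambda_1,\ldots,\lambda_r)$ and $y\in\CC^{\tn}$, the following are equivalent:
\begin{enumerate}
\item $y\in\Y$, and $G_jy=\lambda_jy$ for all $j$;
\item $\G_jy=\lambda_j\G_0y$ for all $j$;
\item $\V^Ty\in(\ker A(\lambda))^{\otimes r}$.
\end{enumerate}
\end{enumerate}
Hence $\Sigma$ is exactly the set of joint eigenvalues of the $G_j$ on $\Y$, and it has at most $\dim\Y\le\tn$ points.
\end{theorem}

\begin{proof}
For any $y$, the vectors $y_j=G_jy$ satisfy (iii) of Lemma~\ref{lem:cramer} for the pencil $PA$. Condition (ii) for $PA$, multiplied by $(P^{(r)}\G_0)^{-1}$, gives $G_iG_j=G_jG_i$. This is Part 1. Condition (i) for $PA$ gives
\begin{equation}\label{eq:PE}
(P\otimes I)E=0.
\end{equation}

For Part 2, note that $\G_jy=\G_0y_j$ forces $y_j=G_jy$. By Lemma~\ref{lem:cramer}, it follows that $\Y_1=\ker E$, that $\G_j=\G_0G_j$ on $\Y_1$, and that
\[
\Y_{p+1}=\{y\in\Y_1:\ G_jy\in\Y_p\text{ for } j=0,\ldots,r\}.
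\]
Write $G=(G_1,\ldots,G_r)$. By induction,
\begin{equation}\label{eq:Yp}
\Y_p=\{y:\ Ef(G)y=0\text{ for all polynomials }f\text{ of degree less than }p\}.
\end{equation}
So it suffices to show that every polynomial in $G$ equals one of degree less than $n$.

Let $a_{sl}(\mu)$ be the entries of $PA(1,\mu)$, and let $Z_l=(e_l^T\otimes I)\V^T$ for $l=1,\ldots,n$. The $Z_l$ have no common null vector other than zero. The block rows of \eqref{eq:PE} are
\[
\sum_lZ_l\,a_{sl}(G)=0,\qquad s=1,\ldots,n+r-1.
\]
Choose $n$ of the indices $s$, and let $\chi(\mu)$ be the corresponding maximal minor of $PA(1,\mu)$. Multiply these equations on the right by the cofactors, evaluated at the commuting tuple $G$, and add. We get $Z_l\,\chi(G)=0$ for all $l$, so $\chi(G)=0$.

The homogeneous parts of degree $n$ of these polynomials $\chi$ are the maximal minors of $PB(\mu)$. We claim that they span all forms of degree $n$. To see this, exchange the roles of $\mu$ and $x$ by setting $B'_l=P[A_1e_l\ \cdots\ A_re_l]$ for $l=1,\ldots,n$. Then $B'(x)\mu=PB(\mu)x$, so $\delta(B')>0$, and $\G(B')$ has a left inverse by Theorem~\ref{thm:main}. By Part 3 of Lemma~\ref{lem:basic}, $\G(B')$ maps the coordinates of the symmetric tensor $\mu^{\otimes n}$ to the maximal minors of $PB(\mu)$. The left inverse expresses each monomial of degree $n$ through these minors, which proves the claim.

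Thus each monomial of degree $n$ in $G$ equals a polynomial of lower degree in $G$, and by induction so does each monomial of higher degree. Stabilization and invariance now follow from \eqref{eq:Yp}. If $m=n+r-1$, then $\G_0$ is nonsingular, so every $\Y_p$ is $\CC^{\tn}$.

For Part 3, (a) implies (b) by Part 2. If (b) holds, then $G_jy=\lambda_jy$, and $y\in\Y_p$ for all $p$ by induction in \eqref{eq:Y}. This gives (a). By Lemma~\ref{lem:cramer} with $y_j=\lambda_jy$, (b) is equivalent to $(A(\lambda)\otimes I)\V^Ty=0$. Since $\V^Ty$ is symmetric, that is equivalent to (c).

Finally, no eigenvalue has $\lambda_0=0$. Condition (c) has a nonzero solution exactly when $\lambda\in\Sigma$, and joint eigenvectors for distinct joint eigenvalues are linearly independent.
\end{proof}

\begin{remark}\label{rem:decide}
The rank assumption can be decided by a finite test. A finite $\Sigma$ has at most $\tn$ points, and each point lies on at most $r$ of the hyperplanes given by $\alpha=(1,t,\ldots,t^r)$. So if any $\G^\alpha$ has full column rank, then so does one with $\alpha$ of this form and $t\in\{0,1,\ldots,r\tn\}$.
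\end{remark}

We now drop the rank assumption. The only case left out below is $\Sigma=\PP^r$, where every $\lambda$ is an eigenvalue.

\begin{theorem}\label{thm:general}
Suppose $\Sigma\ne\PP^r$. Let $d=\max(\dim\Sigma,0)$ and $k=r-d$. After a generic linear change of parameters, write
\[
\lambda=(\nu,\mu)\in\CC^{d+1}\times\CC^k,\qquad A(\lambda)=A'(\nu)+B(\mu).
\]
Then $\G(B)$ has full column rank. Fix an admissible $P$ for $B$, and form $G_1(\nu),\ldots,G_k(\nu)$ and $E(\nu)$ by applying \eqref{eq:G} to the $k$-parameter pencil $(A'(\nu),B_1,\ldots,B_k)$. These matrices are linear in $\nu$. The $G_j(\nu)$ have order $\binom{n+k-1}{k}$, and they commute for each $\nu$. For all $(\nu,\mu)$ and $y$,
\[
G_j(\nu)y=\mu_jy\ \ (j=1,\ldots,k)\ \text{ and }\ E(\nu)y=0
\quad\Longleftrightarrow\quad\V^Ty\in(\ker A(\lambda))^{\otimes k}.
\]
Hence the equations on the left yield every eigenvalue, on components of every dimension, and nothing else.
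\end{theorem}

\begin{proof}
The rank statement is Lemma~\ref{lem:rank}. For the pencil $(A'(\nu),B_1,\ldots,B_k)$, the matrix $\G_0=\G(B)$ does not depend on $\nu$, while $\cL_0$ and $\G_1,\ldots,\G_k$ are linear in $\nu$. So the $G_j(\nu)$ and $E(\nu)$ are linear in $\nu$. Apply Theorem~\ref{thm:commute} for each $\nu$. By \eqref{eq:Yp}, a joint eigenvector $y$ of the $G_j(\nu)$ lies in $\Y$ if and only if $E(\nu)y=0$. The equivalence is then Part 3 of that theorem.
\end{proof}

\section{Solution Algorithm and Examples}\label{sec:examples}
The results of Section~\ref{sec:solution} give the following procedure, in exact arithmetic.

\medskip\noindent\textbf{Algorithm 1} (all solutions of Problem~\ref{prob}).
\begin{enumerate}
\item Find the largest $k\le r$ for which $k$ generic combinations $B_1,\ldots,B_k$ of the $A_i$ have a Kronecker determinant of full column rank. If there is no such $k\ge1$, report $\Sigma=\PP^r$ and stop.
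\item Change parameters so that $A(\lambda)=A'(\nu)+B(\mu)$. Choose an admissible $P$, and form the $G_j(\nu)$ and $E(\nu)$.
\item If $k=r$, set $\nu=1$. Otherwise treat $\nu\in\PP^{r-k}$ as a free parameter.
\item Compute $\Y$ from \eqref{eq:Y}, in at most $n$ steps. The joint eigenvalues $\mu$ of the $G_j(\nu)$ on $\Y$ give the eigenvalues $\lambda=(\nu,\mu)$.
\item For a joint eigenvector $y$, reshape $\V^Ty$ as an $n\times n^{k-1}$ matrix. Its nonzero columns are eigenvectors $x$.
\end{enumerate}

\subsection{Example 1}
This example shows that $n$ deflation steps can be necessary, for all $r$ and $n$. Let $m=n+r$, and let $A_i$ multiply polynomials of degree less than $n$ by $t^{r-i}$. A product of nonzero polynomials is nonzero, so $\Sigma=\emptyset$.

Identify symmetric tensors with symmetric polynomials in $t_1,\ldots,t_r$ of degree at most $n-1$ in each variable. Up to sign, $\D_0$ multiplies by the Vandermonde determinant, and $\D_j$ multiplies by that determinant times the $j$th elementary symmetric polynomial. So $\Y_p$ consists of the symmetric polynomials of degree at most $n-1-p$ in each variable. In particular, $\Y_{n-1}\ne\{0\}=\Y_n$.

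\subsection{Example 2}
The second example of \cite{GAJ} has
\[
A_0=\begin{bmatrix}1&0\\4&0\\7&0\end{bmatrix},\qquad
A_1=\begin{bmatrix}2&0\\5&0\\8&0\end{bmatrix},\qquad
A_2=\begin{bmatrix}3&0\\0&6\\9&0\end{bmatrix}.
\]
The three Kronecker determinants share the null vector $\V e_2^{\otimes2}$. Hence \eqref{eq:deflated} has a solution for every $\lambda$. It detects that the problem is solvable, but its solutions need not be eigenvalues.

In Theorem~\ref{thm:general} we have $k=1$, and we may take $B_1=A_2$ and $\nu=(\lambda_0,\lambda_1)$. Let $P$ select the first two rows. Then
\[
G_1(\nu)=-\frac16\begin{bmatrix}2\lambda_0+4\lambda_1&0\\4\lambda_0+5\lambda_1&0\end{bmatrix},\qquad
E(\nu)=\begin{bmatrix}0&0\\0&0\\4\lambda_0+2\lambda_1&0\end{bmatrix}.
\]
If $2\lambda_0+\lambda_1\ne0$, then $\Y$ is spanned by $e_2$, and $\lambda_2=0$. For $\nu=(1,-2)$ we get $\Y=\CC^2$, and $G_1(\nu)$ has the eigenvalues $0$ and $1$. Thus $\Sigma$ consists of the line $\lambda_2=0$, with eigenvector $e_2$, and the point $(1,-2,1)$, with eigenvector $(1,1)^T$.

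\section{Conclusions}\label{sec:conclusions}
We have extended the two-parameter theory of \cite{GAJ} to any number of parameters and to matrices of any size. Theorems~\ref{thm:inflated} and \ref{thm:deflated} give the equivalence with one-parameter pencils. Theorem~\ref{thm:main} strengthens it to a bound in terms of the distance to a solvable pencil, and Theorem~\ref{thm:optimal} shows that this bound has the optimal powers of the distance and of $n$. Theorems~\ref{thm:commute} and \ref{thm:general} recover all solutions from commuting matrices, with no restriction on $m$ and no rank assumption.

Two finer questions remain open. The best constant in the lower bound is determined here only up to a factor depending on $k$. Also, the pencils of Section~\ref{sec:optimal} have more than $n+k-1$ rows, so we have not shown that the power of $n$ is optimal among pencils with $m=n+k-1$.

\end{document}
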